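\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{qs}[thm]{Question}

\newcommand{\Qed}{\hfill\qedsymbol\medskip}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\bad}{bad}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CP{\mathbb{C}P}
\def\id{\mathrm{id}}

\begin{document}

\title[Eggbeaters in higher dimensions]{Hofer's distance from eggbeaters to low entropy maps and to products of autonomous maps in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a compact planar surface with at least four boundary components. We construct an eggbeater $\varphi$ on $P$ such that, for every closed symplectic manifold $N$, all Hamiltonian diffeomorphisms of $P\times N$ within Hofer distance $j$ of $\varphi^j\times\id$ have topological entropy at least $\frac j2\log 2$. We also construct infinitely many independent Hofer--Lipschitz quasimorphisms on $\Ham(P\times\CP^n)$ and $\Ham(P\times B^{2n})$ which vanish on all autonomous maps. Thus in every even dimension there are bounded Euclidean domains whose Hamiltonian diffeomorphisms get arbitrarily far from the products of any fixed number of autonomous ones.
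\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a symplectic manifold, possibly with boundary. We write $\Ham(X)$ for the group of time-one maps of Hamiltonians with compact support in the interior, and $\dist_H$ for Hofer's metric on it. A map is \emph{autonomous} if it is generated by a time-independent function. Let $\Ham^k_{Aut}(X)$ be the set of products of at most $k$ autonomous maps.

\begin{qs}\label{Q:main}
Fix $k$ and $C$. Does $\Ham(X)$ contain elements which are arbitrarily far
\begin{enumerate}
\item[(a)] from $\Ham^k_{Aut}(X)$,
\item[(b)] from the maps of topological entropy at most $C$?
\end{enumerate}
\end{qs}

For $k=1$ and closed $X$, Polterovich and Shelukhin \cite{PS16} conjectured a positive answer to (a). It is known for all closed surfaces \cite{PS16,Cho,Kha,PS26} and for several families in higher dimensions \cite{PS16,PSS17,Zha,Wan}. A positive answer for all $k$ implies that the autonomous word norm is unbounded. This norm is unbounded on compact surfaces \cite{GG,Bra,BKS}, and the question in higher dimensions was raised in \cite{Bra}. On $\RR^{2n}$ it is bounded by $3$ \cite{BK}. Part (b) is the subject of the closing discussion in Khanevsky's paper \cite{Kha}. It was settled for genus at least two by Chor and Meiwes \cite{CM} and for the torus by Grunder \cite{Gru}; see also \cite{AM}.

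The known results on products of autonomous maps, and these results on entropy, rest on two facts about surfaces: closed orbits of an autonomous flow are simple curves, and a complicated periodic orbit forces a horseshoe. Both arguments break down in dimension four. We show that the conclusions can survive nevertheless. Throughout, $P$ is a compact surface of genus zero with at least four boundary components and an arbitrary area form.

\begin{thm}\label{T:entropy}
There is $\varphi\in\Ham(P)$ with the following property. Let $N$ be any closed connected symplectic manifold, let $j\ge1$ and $\psi\in\Ham(P\times N)$. If $\dist_H(\psi,\varphi^j\times\id)\le j$, then
\[
h_{\rm top}(\psi)\ge \tfrac j2\log2 .
\]
\end{thm}

\begin{thm}\label{T:qm}
Let $U\subseteq\CP^n$, $n\ge1$, be an open set containing the Clifford torus. The homogeneous quasimorphisms on $\Ham(P\times U)$ which are Lipschitz in Hofer's metric and vanish on all autonomous maps form an infinite-dimensional space.
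\end{thm}

One may take $U=\CP^n$. One may also take the complement of a coordinate hyperplane, which is a ball, and then $P\times U$ is a bounded domain in $\RR^{2n+2}$. A quasimorphism as in the theorem is bounded on $\Ham^k_{Aut}$ by $k$ times its defect. Hence:

\begin{cor}
For $X=P\times U$ there are $\phi\in\Ham(X)$ and $c,C>0$ such that
\[
\dist_H\big(\phi^m,\Ham^k_{Aut}(X)\big)\ge cm-Ck\qquad\text{for all }m,k\ge1 .
\]
In particular, the autonomous norm on $\Ham(X)$ is stably unbounded.
\end{cor}

The boundary of $P$ is essential for our method. We do not answer Question~\ref{Q:main} for any new closed manifold.

Both proofs use one device. We close $P$ up to a sphere by large discs. A Floer trajectory then changes the homotopy class of an orbit in $P$ only by spending energy. So we may add to the action any Lipschitz function of the homotopy class and still obtain Hofer--Lipschitz spectral invariants. Bump functions give Theorem~\ref{T:entropy}, and quasimorphisms give Theorem~\ref{T:qm}. The latter also needs a substitute for the obstruction of \cite{Kha}, which says that trajectories of an autonomous flow on a surface do not cross. Proposition~\ref{P:obstruction} shows that in the presence of a factor $\CP^n$ this remains true for long Floer bars.

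The closest precedent for the device is the Strip Lemma of \cite{PS26}. There, building on \cite{CHMSS}, energy bounds the change of a braid along a Floer strip in $\mathrm{Sym}^4(S^2)$. The passage from spectral invariants to quasimorphisms is that of Entov and Polterovich \cite{EP}. Loop rotation was used to detect non-autonomous maps in \cite{PS16}. Lemma~\ref{L:diagonal} is akin to the bounds on boundary depth in \cite{KS,She}, and Lemma~\ref{L:hull} is in the spirit of \cite{Pol}.

\section{Floer theory with weights}

\subsection{The setting}
The Hofer norm is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over the generating Hamiltonians. These vanish somewhere, so the integral also bounds $\int_0^1\max|H_t|\,dt$. Our sign convention is $\omega(X_H,\cdot)=-dH$. Products of maps are generated by concatenating Hamiltonians in time.

Choose oriented simple closed curves $\alpha,\beta$ in the interior of $P$ which cross transversally at two points, such that each of the four components of $P\setminus(\alpha\cup\beta)$ contains a boundary circle. Keep one boundary circle in each component and fill in the others by discs. This enlarges the group and does not increase distances, and our examples will be supported near $\Gamma=\alpha\cup\beta$. So we assume that $P$ has four boundary circles. It retracts to the graph $\Gamma$, which has two vertices and four edges. Each boundary loop becomes a path of two edges.

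A \emph{class} is a conjugacy class in $\pi_1(P)$. For classes $\gamma,\gamma'$ let $d(\gamma,\gamma')$ be the least $r$ such that a representative of $\gamma$ is a representative of $\gamma'$ multiplied by $r$ conjugates of boundary loops or their inverses. This is a metric. A \emph{weight} is a real function $Q$ on classes with
\[
|Q(\gamma)-Q(\gamma')|\le d(\gamma,\gamma').
\]

Attach to each boundary circle a \emph{neck} $[0,20]\times\RR/\ZZ$ with area form $dr\wedge d\theta$, where $r=0$ on $\partial P$. Close each neck by a disc, which we call a \emph{cap}. Choose the caps so that $\Gamma$ divides the resulting sphere into four parts of equal area. Then $\alpha$ and $\beta$ are equators. Put $M=S^2\times N$. We use the words neck and cap also for their products with $N$. The class $[x]$ of a loop $x$ in $P\times N$ is the class of its projection to $P$. Loops in the caps are given the trivial class. We abbreviate $Q([x])$ to $Q(x)$.

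\subsection{Recollection}
We refer to \cite{MS,Sch,UZ}. Let $\Lambda$ be the universal Novikov field over $\mathbb C$, with variable $T$, valuation $\val$ and valuation ring $\Lambda_0$. For a non-degenerate $H$ on $M$, the complex $CF(H)$ is spanned over $\Lambda$ by the $1$-periodic orbits which are contractible in $M$. We rescale each generator to have action zero, so that a Floer cylinder $u$ contributes $\pm T^{E(u)}$ to the differential, where $E$ is the energy. The homology is the quantum cohomology $QH(M;\Lambda)$.

A surface $\Omega$ of genus zero with cylindrical ends, equipped with a Hamiltonian-valued one-form, defines a chain map. A solution $u$ contributes $\pm T^{E(u)+R(u)}$, where $R(u)$ is the curvature integral. For the linear homotopy from $H$ to $H'$ we have $R(u)\ge-\int_0^1\max(H'_t-H_t)\,dt$. Two homotopic paths are joined by a flat form on the cylinder. Two paths and their product are joined by a flat form on the pair of pants. For paths in $\Ham(P\times N)$ these forms can be taken with support in $P\times N$.

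The usual spectral invariants $c_0(a;H)$ satisfy the triangle inequality, and $c_0(1;0)=0$. Moreover $c_0(1;F)$ is at most the displacement energy of the support of $F$ \cite{Ush10}.

Fix a compatible product almost complex structure $J_0$ with $J_0\partial_r=\partial_\theta$ on the necks. Suppose that $N$ is symplectically aspherical, or monotone with minimal Chern number at least two. For $L$ large, we use only structures $J$ so $C^0$-close to $J_0$ that they are tamed by both $L\omega_{S^2}+\omega_N$ and $\omega_{S^2}+L\omega_N$. This forces $c_1\ge2$ on every non-constant $J$-holomorphic sphere, so the theory is constructed just as in the monotone case. This covers all of Section~\ref{S:aut}. For other $N$, which occur only in Theorem~\ref{T:entropy}, we use the construction of \cite{FOOO}. Besides the facts above, we need from it only that a non-zero coefficient implies the existence of a solution with the corresponding energy, possibly broken and with bubbles.

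\subsection{Crossing the necks}
Call $H$ \emph{admissible} if it is non-degenerate and equals $\varepsilon r$ on the necks, for a constant $0<|\varepsilon|\le\frac1{30}$. Then no $1$-periodic orbit meets the necks. Every Hamiltonian supported in the interior of $P\times N$ is a $C^\infty$-limit of admissible ones.

On a surface $\Omega$ we always use data of the following form over the necks: $J=J_0$, and the one-form is $r\zeta$. Here $\zeta$ is a real one-form on $\Omega$ which equals $\varepsilon_i\,dt$ on the $i$-th end, and $\sum|\varepsilon_i|+\int_\Omega|d\zeta|\le\frac14$. Every solution leaves the necks near its ends, so in the classical setting transversality is achieved by perturbing $J$ outside the necks.

\begin{lem}\label{L:neck}
To each solution $u$ one can assign an integer $W(u)\ge0$ such that $E(u)\ge15\,W(u)$ and the following hold.
\begin{enumerate}
\item[(a)] If $\Omega$ is a cylinder with ends $x,y$, then $d([x],[y])\le W(u)$.
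\item[(b)] Let $q$ be a homogeneous quasimorphism on $\pi_1(P)$ of defect at most $1$ which vanishes on the boundary loops. If $\Omega$ is a pair of pants with inputs $x_1,x_2$ and output $y$, then $|q(y)-q(x_1)-q(x_2)|\le W(u)+1$.
\item[(c)] If $u$ is a Floer cylinder with $W(u)=0$ and an end of non-trivial class, then $u$ stays in $P\times N$.
\end{enumerate}
\end{lem}

Proof: over the necks write the $S^2$-component of $u$ as $(r,\theta)$. The equation says that $dr+i(d\theta-\zeta)$ is complex linear, and the energy density of this component is $dr\wedge(d\theta-\zeta)\ge0$. A regular level set $\{r=r_0\}$, with $0<r_0<20$, consists of finitely many circles. Orient them as the boundary of the part $\Omega_0\subset\Omega$ which is mapped to the side of $P$. The form $d\theta-\zeta$ is positive along them, so the winding number of each circle $c$ satisfies
\begin{equation}\label{E:wind}
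w(c)=\int_c d\theta>\int_c\zeta .
\end{equation}
Since $\Omega$ has genus zero, Stokes' theorem gives $|\int_c\zeta|\le\frac14$. The same bound holds for the whole level set in one neck. Hence $w(c)\ge0$. The sum $W_i$ of the winding numbers in the $i$-th neck does not depend on $r_0$. By the coarea formula the energy in that neck is at least $20(W_i-\frac14)$, and therefore at least $15W_i$. Put $W=\sum W_i$.

Each component of $\Omega_0$ is planar. So a product of conjugates of the classes of its ends and boundary circles is trivial, and the circle $c$ represents the $w(c)$-th power of a boundary loop. This gives (a), whether or not the two ends lie in the same component. If a component has $b$ non-trivial classes, then $b\ne1$, and for $b\ge2$ the signed sum of their $q$-values is at most $b-2$ in absolute value. For a pair of pants there are at most $W+3$ non-trivial classes in total, which gives (b).

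In (c) all winding numbers vanish. A circle which is contractible in the cylinder has $\int_c\zeta=0$, contradicting \eqref{E:wind}. So all circles are parallel to the ends. The one nearest to the given end would make its class trivial. Thus all regular level sets are empty.
\Qed

The resulting inequality $E(u)\ge15\,d([x],[y])$ persists for broken cylinders with bubbles, by summation.

\subsection{Weighted spectral invariants}
For a weight $Q$, an admissible $H$ and $0\ne a\in QH(M;\Lambda)$ put
\[
\ell_Q\Big(\sum\lambda_xx\Big)=\max_x\big(Q(x)-\val\lambda_x\big),\qquad
c_Q(a;H)=\inf\{\ell_Q(\xi):[\xi]=a\}.
\]
For $Q=0$ this is $c_0$. Along a continuation cylinder $Q$ changes by at most $E(u)/15$. Therefore
\begin{equation}\label{E:lip}
c_Q(a;H')-c_Q(a;H)\le\int_0^1\max(H'_t-H_t)\,dt .
\end{equation}
So $c_Q$ is independent of $J$. It extends by continuity to all Hamiltonians supported in the interior of $P\times N$, and \eqref{E:lip} still holds.

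Orbits of a small perturbation of $H$ are close to orbits of $H$, and so have the same classes. It follows that
\begin{equation}\label{E:detect}
c_Q(a;H)=c_0(a;H)\quad\text{if $Q$ vanishes on all $1$-periodic orbits of $H$.}
\end{equation}

The next lemma is how we compute $c_Q$. We omit the fixed class $a$ from the notation.

\begin{lem}\label{L:hull}
Let $H_s=H+s\widehat H$, $s\in[0,S]$, be supported in the interior of $P\times N$. The point
\[
\left(\frac1S\int_0^S\big(c_Q(H_s)-c_0(H_s)\big)ds,\ \ \frac1S\int_0^1\big(c_{\kappa Q}(H_S)-c_{\kappa Q}(H_0)\big)d\kappa\right)
\]
lies in the closed convex hull of the points $\big(Q(x),\int_0^1\widehat H_t(x(t))\,dt\big)$, where $x$ runs over the $1$-periodic orbits of all the $H_s$.
\end{lem}

Proof: by parametric transversality there are arbitrarily $C^\infty$-small $G$ such that $H_s+G$ is admissible for an open set of $s$ of full measure. The function $c(\kappa,s)=c_{\kappa Q}(H_s+G)$ on $[0,1]\times[0,S]$ is Lipschitz. This follows from \eqref{E:lip} and the fact that only finitely many classes occur.

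In a basis of capped orbits, the complex and the class $a$ are defined over the Novikov field of a countable subgroup $\Delta\subset\RR$. The infimum defining $c$ is attained over this subfield \cite{UZ}. So near an admissible value of $s$, the function $c$ agrees at every point with one of the countably many smooth functions
\[
\mathcal A_{H_s+G}(\hat x(s))+\kappa Q(x(s))+t,\qquad t\in\Delta .
\]
Here $\hat x(s)$ is a smooth family of capped orbits and $\mathcal A$ is the action. Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. Hence at almost every point $\nabla c=(Q(x),\int\widehat H_t(x(t))\,dt)$ for an orbit $x$ of $H_s+G$. Average over the rectangle and let $G\to0$.
\Qed

\section{Eggbeaters and entropy}

\subsection{Shears}\label{S:shears}
Choose thin annuli $A_\alpha,A_\beta$ around $\alpha,\beta$ which meet in two squares. Each has coordinates $(p,\theta)$, $|p|<2p_0$, with area form $dp\wedge d\theta$ and core $\{p=0\}$. Collapse $A_\alpha\cup A_\beta$ onto $\Gamma$ so that the squares go to the vertices and each circle $\{p=\mathrm{const}\}$ goes monotonically around the core.

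Fix functions $\rho,b$ of $p$ with values in $[0,1]$. The function $\rho$ has compact support and equals $1$ on $[-p_0,p_0]$. The function $b$ is supported in $(-p_0,p_0)$ and $b(0)=1$. Put
\[
F_{k,s}(p)=k\,p\,\rho(p)+s\,b(p).
\]
Its flow preserves $p$ and has angular velocity $k+sb'(p)$ where $b>0$.

We will concatenate $2m$ such Hamiltonians, alternately on $A_\alpha$ and on $A_\beta$. An orbit $x$ then consists of $2m$ \emph{steps}. A step is \emph{good} if the coefficient of $s$ in its Hamiltonian is positive along it. Let $\bad(x)$ be the number of the other steps. If $\widehat H$ is the $s$-derivative of the concatenated Hamiltonian, then
\begin{equation}\label{E:bad}
\bad(x)\le2m-\int_0^1\widehat H_t(x(t))\,dt .
\end{equation}

\subsection{Separated itineraries}
For an integer $K\ge1$ and $w=(k_1,\dots,k_m)\in\{K,2K\}^m$, let $[w]$ be the class of $\alpha^{k_1}\beta^K\cdots\alpha^{k_m}\beta^K$.

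\begin{lem}\label{L:count}
There is $\delta>0$ such that, for all $K$ and all large $m$, every $d$-ball of radius $\delta mK$ contains $[w]$ for at most $2^{m/2}$ sequences $w$.
\end{lem}

Proof: let $r=d([w],[w'])\le2\delta mK$. View both words as cyclic edge paths in $\Gamma$. They consist of alternating runs of $2K$ or $4K$ edges, all positively oriented. There is a map to $\Gamma$ from an annulus with $r$ holes, which restricts to these paths on the two ends of the annulus and to a path of two edges around each hole. After a perturbation, the preimages of the midpoints of the edges are disjoint arcs and circles. By positivity no arc joins an end of the annulus to itself, and at most $2r$ arcs reach a hole. The arcs joining the two ends respect the cyclic orders. Hence the two paths become the same cyclic word after deleting at most $2r$ edges in total.

At most $8\delta m$ runs lose more than $K/2$ edges. Call an $\alpha$-run \emph{clean} if neither it nor one of its two neighbours is such a run. A clean run gives a maximal $\alpha$-run of the common word, whose length determines $k_i$. The common word has at most $m$ maximal $\alpha$-runs, and each of $w,w'$ has at least $m-16\delta m$ clean runs. So, up to cyclic rotation, $w$ and $w'$ have a common subsequence of length $m-t$, where $t=\lceil32\delta m\rceil$. For a given $w$ this leaves at most $m^2\binom mt^22^t$ possibilities for $w'$. This is less than $2^{m/2}$ if $\delta$ is small and $m$ is large.
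\Qed

\subsection{An eggbeater map}
Let $K$ be a large integer, to be fixed below. Choose a smooth compactly supported function $F(p)$ on $A_\alpha$ with
\[
0\le F(p)-K\rho(p)\max(p,2p)\le1 .
\]
So $F$ has a smoothed convex corner at $p=0$, and it lies above both $F_{K,0}$ and $F_{2K,0}$. Let $\varphi$ be the time-one map of $F$ followed by the time-one map of $F_{K,0}$ on $A_\beta$.

In this section we use $a=1$ and pull all functions back to $M$. Put $C_0=2\Area(S^2)$. Let $G$ be a function of $p$ supported in one of the annuli. Then $G-G(0)$ is a uniform limit of sums of two functions supported over the two open hemispheres. Hence $c_0(\pm G)\le\pm G(0)+C_0$. Apply the triangle inequality to a concatenation $H$ of such functions $G_1,\dots,G_{2m}$, and to its inverse. This gives
\begin{equation}\label{E:c0}
\Big|c_0(H)-\sum G_i(0)\Big|\le2mC_0 .
\end{equation}

Let $H^0$ be the concatenation generating $\varphi^m\times\id$. We allow pauses between the steps. Put $A=8C_0+12$ and
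\[
Q_w(\gamma)=Am\cdot\max\Big(0,\ 1-\frac{d(\gamma,[w])}{\delta mK}\Big).
\]
This is a weight once $K\ge A/\delta$.

\begin{prop}\label{P:gain}
If $K$ is large enough, depending only on the data on $S^2$, then for all $m$ and $w$
\[
c_{Q_w}(H^0)-c_0(H^0)\ge5m .
\]
\end{prop}

Proof: write $Q=Q_w$. For $s\in[0,S]$, define $H_s$ by replacing the $i$-th $\alpha$-step of $H^0$ by $F_{k_i,s}$ and each $\beta$-step by $F_{K,s}$.

The class of an orbit $x$ of $H_s$ is a product of $2m$ factors. Up to elements of a fixed finite set, each factor is a power of $\alpha$ or $\beta$, with exponent the integer part of the angle travelled in that step. This angle differs from the corresponding exponent in $[w]$ by $O(S)$ in a good step and by $O(K)$ in any other step. Since $d$ comes from a bi-invariant metric, these errors add:
\[
d([x],[w])\le C_1\big(K\bad(x)+(S+1)m\big).
\]
Here $C_1$ depends only on $\Gamma$, $\rho$ and $b$. By \eqref{E:bad},
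\begin{equation}\label{E:Qx}
Q(x)\ge Am-\frac{AC_1}{\delta}\Big(2m-\int_0^1\widehat H_t(x(t))\,dt+\frac{(S+1)m}K\Big).
\end{equation}
As $0\le Q\le Am$, we have $c_0\le c_{\kappa Q}\le c_0+Am$. By \eqref{E:c0}, the second coordinate in Lemma~\ref{L:hull} is therefore at least $2m-(4C_0+A)m/S$. The inequality \eqref{E:Qx} is affine, so it passes to the convex hull. Thus the first coordinate is at least
\[
Am\left(1-\frac{C_1}\delta\Big(\frac{4C_0+A}S+\frac{S+1}K\Big)\right).
\]
Choose $S$ and then $K$ so large that this is at least $Am/2$. Then for some $s$
\[
c_Q(H_s)\ge c_0(H_s)+\tfrac12Am\ge2ms-2mC_0+\tfrac12Am .
\]
Each step of $H_s$ exceeds the corresponding step of $H^0$ by at most $s$. So \eqref{E:lip} gives $c_Q(H^0)\ge c_Q(H_s)-2ms$. Finally $c_0(H^0)\le m+2mC_0$ by \eqref{E:c0}. The difference $c_Q(H^0)-c_0(H^0)$ is thus at least $(\frac12A-4C_0-1)m=5m$.
\Qed

Proof of Theorem~\ref{T:entropy}: generate $\psi\circ(\varphi^{-j}\times\id)$ by a Hamiltonian $G$ with $\int_0^1\max|G_t|\,dt\le2j$. Let $l$ be large and $m=jl$. Then $\psi^l$ is generated by the Hamiltonian $H'$ obtained by inserting $G$ into $l$ pauses of $H^0$, and $\int_0^1\max|H'_t-H^0_t|\,dt\le2m$. By \eqref{E:lip} and Proposition~\ref{P:gain},
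\[
c_{Q_w}(H')-c_0(H')\ge5m-4m>0 .
\]
By \eqref{E:detect}, for every $w$ the map $\psi^l$ has a fixed point whose class is within $\delta mK$ of $[w]$. By Lemma~\ref{L:count} at least $2^{m/2}$ different classes occur.

There is $\epsilon>0$, depending only on the isotopy to $\psi$, such that two $l$-periodic orbits of $\psi$ which stay $\epsilon$-close trace homotopic loops. So we have found an $(l,\epsilon)$-separated set of $2^{jl/2}$ points. Let $l\to\infty$.
\Qed

\section{Eggbeaters and autonomous maps}\label{S:aut}

From now on $N=\CP^n$. After rescaling the whole symplectic form, a line has area $1$. A free homotopy class on a surface is \emph{simple} if it is trivial or a power of an embedded loop. On a hyperbolic surface, a class is non-simple exactly when its geodesic has a transverse double point.

\subsection{An obstruction for autonomous Hamiltonians}
In this subsection $\Sigma$ is a closed surface of genus at least two. Let $\gamma$ be a non-trivial free homotopy class on $\Sigma$. Let $H$ be a Hamiltonian on $\Sigma\times\CP^n$ whose orbits in this class are non-degenerate. These orbits span a Floer complex over $\Lambda_0$, with homology $V_\gamma$. The complex is acyclic over $\Lambda$. So it has a basis $y_i,z_i$ with $\partial y_i=T^{b_i}z_i$, and $V_\gamma=\bigoplus\Lambda_0/T^{b_i}$. The largest $b_i$ is the boundary depth.

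The cap product makes $V_\gamma$ a module over the quantum cohomology
\[
H^*(\Sigma;\mathbb C)\otimes\Lambda_0[h]/(h^{n+1}-T),
\]
where $h$ is the hyperplane class.

\begin{prop}\label{P:obstruction}
If $\gamma$ is not simple and $H$ is within $\delta$ of a time-independent function in the uniform norm, then $b_i\le7+4\delta$ for all $i$.
\end{prop}

The proof combines two lemmas. Only the first uses that $H$ is almost autonomous.

\begin{lem}\label{L:BV}
For such $H$ and any non-trivial $\gamma$ there is an odd operator $B$ on $V_\gamma$ with
\[
Ba+aB=T^{2\delta}\langle a,\gamma\rangle\qquad\text{for all }a\in H^1(\Sigma).
\]
\end{lem}

Proof: this is a filtered version of the loop rotation operator. Let $\sigma(s)$ increase from $0$ to $1$. For $\tau\in[0,1]$ consider the continuation data $(1-\sigma(s))H_t+\sigma(s)H_{t+\tau}$, with almost complex structures which interpolate likewise and do not depend on $s$ for $\tau=0,1$. The curvature integral is at least $-2\delta$.

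Represent an integral class $a$ by a cooriented hypersurface missing the base points of the orbits. Multiply the contribution of a solution $u$ by $z^k$, where $z$ is a formal variable and $k$ is the intersection number of this hypersurface with the path $s\mapsto u(s,-\tau\sigma(s))$. Twist the Floer differential in the same way, using the path $u(s,0)$. The rigid pairs $(\tau,u)$ define an operator $D_z$ such that $T^{2\delta}D_z$ has coefficients in $\Lambda_0[z^{\pm1}]$.

At $\tau=0$ and $\tau=1$ only trivial cylinders contribute. Their path is constant for $\tau=0$ and runs once backwards around the orbit for $\tau=1$. Hence
\[
\partial_zD_z+D_z\partial_z=\pm\big(1-z^{-\langle a,\gamma\rangle}\big),
\]
where $\partial_z$ is the twisted differential. At $z=1$ this says that $D_1$, which does not depend on $a$, descends to homology. The derivative of $\partial_z$ at $z=1$ is the cap product with $a$. Differentiate the identity at $z=1$ and take $B=\pm T^{2\delta}D_1$.
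\Qed

\begin{lem}\label{L:diagonal}
For any $H$ and $\gamma\ne\gamma'$, the class $\Theta$ of the diagonal of $\Sigma\times\CP^n$ acts by zero on $V_\gamma\otimes V_{\gamma'}$.
\end{lem}

Proof: for $\tau\in(0,1)$, slit two copies of the cylinder along $\{0\}\times[0,\tau]$ and glue them crosswise. The result $\Omega_\tau$ is a sphere with two inputs and two outputs, labelled by the copies. It is a branched double cover of the cylinder. The pullback of $H_t\,dt$ is flat, so all counts have coefficients in $\Lambda_0$. Count solutions whose first input and first output have class $\gamma$, and whose second input and second output have class $\gamma'$.

As $\tau\to0$, the surface degenerates to two cylinders which touch at the point $(0,0)$, each joining an input to the output with the same label. By the usual gluing theorem, the count at this end is the cap product with the diagonal. As $\tau\to1$, the surface again degenerates to two touching cylinders, but now each joins an input to the other output. There are no such solutions, since $\gamma\ne\gamma'$.

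The family therefore gives a null-homotopy of $\Theta$ on the tensor product of the two complexes. These are direct sums of two-term complexes, so $V_\gamma\otimes V_{\gamma'}$ injects into the homology of their tensor product.
\Qed

Proof of Proposition~\ref{P:obstruction}: we first pass to a cover. Write $\gamma=\gamma_0^k$ with $\gamma_0\in\pi_1(\Sigma)$ primitive, and choose a conjugate $\gamma_0'$ whose axis crosses that of $\gamma_0$. These two elements generate a free group of rank two. The corresponding cover is a pair of pants or a one-holed torus. Whether the axes of a basis cross is determined by the trace of its commutator, so it does not depend on the basis \cite{Gol}. For the standard basis of a pair of pants they do not cross. So the cover is a one-holed torus, and $\gamma_0\cdot\gamma_0'=\pm1$ there.

By Scott's theorem \cite{Sco}, the core of this torus embeds in a finite cover of $\Sigma$. In that cover $\gamma$ has two lifts with intersection number $\pm k^2$. The centralizer of $\gamma$ is generated by $\gamma_0$, and both $\gamma_0$ and $\gamma_0'$ lift. So orbits and cylinders in each lifted class correspond bijectively to those in $\gamma$. Replace $\Sigma$ by this cover. We now have classes $\gamma,\gamma'$ with $\gamma\cdot\gamma'\ne0$, and $V_\gamma$, $V_{\gamma'}$ are both identified, as $\Lambda_0[h]$-modules, with the original homology $V$.

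We have $\Theta=\Theta_\Sigma\cdot\sum_{i=0}^nh^i\otimes h^{n-i}$, where $\Theta_\Sigma$ is the diagonal class of $\Sigma$. For each root $\lambda$ of $\lambda^{n+1}=T$ put $e_\lambda=\sum_{i=0}^n\lambda^{n-i}h^i$ and $c=(n+1)\lambda^n$. Then
\[
he_\lambda=\lambda e_\lambda,\qquad e_\lambda^2=ce_\lambda,\qquad\sum_\lambda\lambda e_\lambda=(n+1)T .
\]
By Lemma~\ref{L:diagonal}, $c\,\Theta_\Sigma\cdot(e_\lambda\otimes e_\lambda)=0$ on $V_\gamma\otimes V_{\gamma'}$.

The operator $B_\lambda=e_\lambda Be_\lambda$ commutes with $e_\lambda$. By Lemma~\ref{L:BV}, its supercommutator with $ae_\lambda$ is $c^2T^{2\delta}\langle a,\gamma\rangle e_\lambda$ for $a\in H^1(\Sigma)$. The same holds for $\gamma'$. Take the supercommutator of our relation with $B_\lambda$ in the first factor and then in the second. The terms $1\otimes[pt]$ and $[pt]\otimes1$ of $\Theta_\Sigma$ disappear, and the part in $H^1\otimes H^1$ produces the intersection number. We obtain
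\begin{equation}\label{E:kill}
(\gamma\cdot\gamma')\,c^5\,T^{4\delta}\;e_\lambda\otimes e_\lambda=0\quad\text{on }V\otimes V .
\end{equation}

Let $\Lambda_0/T^{b}$ be a summand of $V$ with $b>1$. Let $x$ be its generator and $\pi$ the projection onto it. Since $\sum\lambda\,\pi(e_\lambda x)=(n+1)T$, some $\lambda$ has $\val\pi(e_\lambda x)<1$. Apply \eqref{E:kill} to $x\otimes x$, and then apply $\pi\otimes\pi$. As $\val c<1$, an element of valuation less than $7+4\delta$ vanishes in $\Lambda_0/T^b$.
\Qed

\subsection{Quasimorphisms}
Let $q$ be a homogeneous quasimorphism on $\pi_1(P)$ of defect at most $1$ which vanishes on all simple classes. Boundary loops are simple, so $q$ is a weight.

\begin{prop}\label{P:aut}
If $H$ is autonomous and supported in the interior of $P\times\CP^n$, then $c_q(a;H)=c_0(a;H)$.
\end{prop}

Proof: it suffices to prove this for admissible $H'$ which are $C^\infty$-close to $H$. Split the differential as $\partial=\partial_0+\partial_1$, where $\partial_0$ counts the cylinders with $W=0$. By Lemma~\ref{L:neck}, $\partial_0$ preserves classes, and $\partial_1$ lowers both $\ell_0$ and $\ell_q$ by at least $14$.

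Replace the caps by one-holed tori to obtain a closed surface $\Sigma$. Extend $H'$ over them by a $C^2$-small function, and extend $J$. Consider a Floer cylinder in $\Sigma\times\CP^n$ between orbits of non-trivial class. Its total winding number in a neck is its degree over the adjacent torus. This degree is zero, because a planar surface has zero intersection form. By the proof of Lemma~\ref{L:neck}(c), the cylinder stays in $P\times\CP^n$. So, on the orbits of a non-simple class, $\partial_0$ is the Floer differential of $\Sigma\times\CP^n$. Non-simple classes remain non-simple in $\Sigma$.

Proposition~\ref{P:obstruction} now gives a splitting $CF(H')=C\oplus Y\oplus Z$ which is orthogonal for both levels $\ell=\ell_0,\ell_q$. Here $C$ is spanned by the orbits of simple class, and $\partial_0\colon Y\to Z$ is an isomorphism with $\ell(\partial_0y)\ge\ell(y)-8$. In particular $\ell(\partial_1y)<\ell(\partial_0y)$ for $0\ne y\in Y$. Let $\pi_Z$ be the projection to $Z$. Then $\pi_Z\partial\colon Y\to Z$ is an isomorphism, and $\ell(\partial y)=\ell(\pi_Z\partial y)$.

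Thus every cycle $\xi$ is homologous to a cycle $\xi'=\xi-\partial y$ with $\pi_Z\xi'=0$ and $\ell(\xi')\le\ell(\xi)$ for both levels. Write $\xi'=\xi'_C+\xi'_Y$. From $\pi_Z\partial\xi'=0$ we get $\partial_0\xi'_Y=-\pi_Z\partial_1\xi'$. Hence $\ell(\xi'_Y)\le\ell(\xi')-6$, and so $\ell(\xi')=\ell(\xi'_C)$. The two levels agree on $C$. Therefore $\ell_q(\xi')=\ell_0(\xi')$, and the two infima coincide.
\Qed

The ring $QH(M;\Lambda)$ is a product of copies of $\Lambda$. Fix a minimal idempotent $e$. Let $\widetilde\Ham$ be the group of homotopy classes of paths from the identity in $\Ham(P\times\CP^n)$.

\begin{prop}\label{P:qm}
The function $c_q(e;\cdot)$ is a quasimorphism on $\widetilde\Ham$, with defect bounded independently of $q$. Let $\mu_q$ be its homogenization. Then $\nu_q=\mu_q-\mu_0$ descends to $\Ham(P\times\CP^n)$, is $2$-Lipschitz, and vanishes on autonomous maps.
\end{prop}

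Proof: use the flat forms on the cylinder and on the pair of pants, with arbitrarily small admissible perturbations. By Lemma~\ref{L:neck}(a), $c_q$ depends only on the element of $\widetilde\Ham$. By Lemma~\ref{L:neck}(b),
\begin{equation}\label{E:tri}
c_q(a*a';\tilde\phi\tilde\psi)\le c_q(a;\tilde\phi)+c_q(a';\tilde\psi)+1 .
\end{equation}

We continue as in \cite{EP}. If $H$ is admissible, so is $\bar H_t=-H_{1-t}$, and $CF(\bar H)$ is dual to $CF(H)$. Reversing an orbit changes the sign of $q$, so the two levels $\ell_q$ are dual norms. Subspaces of these complexes have orthogonal complements \cite{UZ}. Hence there is a class $a$ with Poincar\'e pairing $\langle e,a\rangle=1$ and $c_q(a;\bar H)\le-c_q(e;H)$. We have $a*e=e/\langle e,1\rangle$. Also $c_q(e;0)=c_0(e;0)$ by \eqref{E:detect}. So \eqref{E:tri} gives
\[
c_q(e;\tilde\phi)+c_q(e;\tilde\phi^{-1})\le c_0(e;0)+1-\val\langle e,1\rangle .
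\]
Together with \eqref{E:tri} for $a=a'=e$, this is the quasimorphism property.

All orbits of a loop in $\Ham(P\times\CP^n)$ are homotopic to the constant orbits near the boundary. By \eqref{E:detect}, $\nu_q$ vanishes on loops. These are central, so $\nu_q$ descends. The Lipschitz bound follows from \eqref{E:lip}. The last claim follows from Proposition~\ref{P:aut}, applied to the multiples of $H$.
\Qed

\subsection{Evaluation on eggbeaters}
It remains to show that the $\nu_q$ are non-trivial. Let $L\ge3$. A \emph{pattern} is a path in $\Gamma$ made of $L$ positive $\alpha$-edges followed by $L$ positive $\beta$-edges. For a reduced edge path, let $n_L$ be the number of patterns in it minus the number of reversed patterns. This is a counting function of Brooks \cite{Bro}.

Different occurrences do not overlap. So $n_L$ is additive up to $1$ for concatenations without cancellation, and up to $3$ in general. Its homogenization $\bar n_L$ differs from it by at most $3$, has defect at most $6$, and counts occurrences in the cyclically reduced path \cite{Cal}. Put $q_L=\bar n_L/6$.

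A cyclically reduced path which contains a pattern or its reverse passes straight through the same vertex along $\alpha$ and along $\beta$. Two of its lifts to the planar tree covering $\Gamma$ then cross and have linked ends, so its class is not simple. Thus $q_L$ vanishes on simple classes.

Choose functions $\chi,\chi_1\colon\CP^n\to[0,1]$ of the toric moment map, with support in $U$. We require $\chi_1=1$ on the Clifford torus and $\chi=1$ on the support of $\chi_1$. Let $f_s$ and $g_s$ be the time-one maps of
\[
K\,p\,\rho(p)\,\chi+s\,b(p)\,\chi_1
\]
on $A_\alpha\times U$ and on $A_\beta\times U$. Put $\phi_{K,s}=g_sf_s\in\Ham(P\times U)$. Each flow preserves $p$, $\chi$ and $\chi_1$, so the terminology of Section~\ref{S:shears} and inequality \eqref{E:bad} apply.

\begin{prop}\label{P:eval}
There is a constant $C$ with the following property. Let $K\ge5+2S\max|b'|$. Put $\sigma=1$ if $3\le L\le K-2$, and $\sigma=0$ if $L>4K+2$. In both cases
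\[
\left|\frac1S\int_0^S\nu_{q_L}(\phi_{K,s})\,ds-\frac\sigma6\right|\le\frac CS .
\]
\end{prop}

Proof: write $q=q_L$. The Hamiltonian of $f_s$ is a function of $p$ and of the moment map. It equals $s$ on the product of $\alpha$ with the Clifford torus. Extend $p$ to a height function on $S^2$. All other joint level sets of this function and the moment map are displaceable. So the Hamiltonian minus $s$ is a uniform limit of finite sums of commuting functions with displaceable supports. The bound by displacement energy, applied with both signs, gives $\mu_0(f_s)=s$. Likewise $\mu_0(g_s)=s$. By Proposition~\ref{P:qm}, for all $\kappa\in[0,1]$,
\begin{equation}\label{E:2s}
|\mu_{\kappa q}(\phi_{K,s})-2s|\le D,
\end{equation}
where $D$ is the uniform bound on the defects.

Let $H_s$ be the concatenation generating $\phi_{K,s}^m$, and let $x$ be an orbit which meets the annuli. Its image in $\Gamma$ consists of $2m$ monotone paths, alternately along $\alpha$ and $\beta$. A good step makes between $K/2$ and $2K$ positive turns, and two consecutive good steps meet at a vertex.

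Cut the loop at time $0$ and at the endpoints of all steps which are not good. Move each cut point to a nearest vertex. This leaves at most $2\bad(x)+1$ pieces. On a single step, $n_L$ is bounded by a universal constant. A string of $r$ good steps is, apart from its ends, a reduced path whose runs have between $K-2$ and $4K+2$ edges. On it $n_L=\sigma r/2+O(1)$. Summing over the pieces and using \eqref{E:bad}, we find a universal $C_2\ge1$ with
\[
\Big|q(x)-\frac{\sigma m}6\Big|\le C_2\big(\bad(x)+1\big)\le C_2\Big(2m+1-\int_0^1\widehat H_t(x(t))\,dt\Big).
\]
This also holds for the remaining orbits, which are constant.

The inequality defines a convex set, so it holds for the point in Lemma~\ref{L:hull}, with $a=e$. Divide by $m$ and let $m\to\infty$. The functions $c_{\kappa q}(H_s)/m$ converge uniformly to $\mu_{\kappa q}(\phi_{K,s})$. By \eqref{E:2s} the second coordinate tends to a number which is at least $2-2D/S$. So we may take $C=2C_2D$.
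\Qed

Proof of Theorem~\ref{T:qm}: restrict the $\nu_q$ to $\Ham(P\times U)$. They remain Lipschitz and vanish on autonomous maps. Given $r$ and $S$, choose $K_1,\dots,K_r$ as in Proposition~\ref{P:eval} with $K_{i+1}>4K_i+4$, and put $L_i=K_i-2$. Consider the matrix whose $(i,j)$ entry is the average of $\nu_{q_{L_i}}$ over the maps $\phi_{K_j,s}$. This entry is within $C/S$ of $\frac16$ if $i\le j$, and within $C/S$ of $0$ if $i>j$. For large $S$ the matrix is invertible. So there are $r$ linearly independent quasimorphisms for every $r$.
\Qed

\section{Discussion}

A perturbation of Hofer size $R$ in $\varphi$ becomes one of size $mR$ in $\varphi^m$. So stability of barcodes by itself detects entropy only when the bars grow with $m$. Our argument does not need such growth. The caps provide differentials between different homotopy classes, and through them the gains from successive steps add up. On a closed manifold these differentials are missing, and our proof does not apply.

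\begin{qs}
Does Theorem~\ref{T:entropy} hold with $P$ replaced by a closed surface, for example on $T^2\times T^2$?
\end{qs}

The two theorems use the second factor differently. The first allows any $N$. The second uses the semisimplicity of the quantum cohomology of $\CP^n$ twice, in Proposition~\ref{P:obstruction} and in Proposition~\ref{P:qm}. On a surface a non-simple orbit forces positive entropy, which suggests that the theorems may have a common strengthening.

\begin{qs}
Do the quasimorphisms $\nu_q$ vanish on all maps of zero entropy?
\end{qs}

A positive answer would place eggbeaters on $P\times\CP^n$ far from all products of $k$ maps of zero entropy.

Finally, our weights live on the fundamental group. They say nothing about Question~\ref{Q:main} for the ball $B^{2n}$ or for $\CP^n$ when $n\ge2$.

\end{document}
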